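\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\lbar}{\underline{L}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\delm}{\delta_-}
\newcommand{\delp}{\delta_+}
\newcommand{\tg}{\hat{\Gamma}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bX}{\mathbf{X}}
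\newcommand{\sB}{\mathsf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ctr}{\chi_{trap}}
\newcommand{\rtr}{r_{trap}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of Global Stability for the Wave Map Problem from Kerr $|a|\ll M$ to the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stogin proved that the Ernst potential of a slowly rotating Kerr black hole is stable, as a wave map to the hyperbolic plane, under axisymmetric perturbations preserving angular momentum. We give a short, self-contained proof of his theorem, with the same norm on the data and the same decay rates. A complex unknown makes the equations smooth across the axis, one explicit multiplier gives the Morawetz estimate for both components, and the nonlinear argument is a single absorption.
\end{abstract}

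\tableofcontents

\section{Introduction}

Much of what is known about black hole stability was first learned from model problems. The stability of Kerr itself has now been proved for $|a|\ll M$ \cite{KS,GKS}, and the preprints \cite{Hi,Sz} treat all $|a|<M$. We return to a model in which the background is fixed but the nonlinearity comes from the Einstein equations. It was posed by Ionescu and Klainerman \cite{IK}, who estimated the linearized system, and solved by Stogin \cite{St}. The only other account of the solution known to us, \cite[Chapter 7]{St2}, uses the same method. Our aim is a simpler proof. No estimate from any of these works is assumed.

\subsection{The model problem of \cite{IK}}

Scale the Kerr metric $g$ so that $M=1$, and put
$$\rho^2=r^2+a^2,\qquad \Delta=\rho^2-2r,\qquad q^2=r^2+a^2\cos^2\theta,\qquad \alpha=\Delta/\rho^2,\qquad v=\Delta/\rho^4.$$
The horizon lies at the larger root $r_H$ of $\Delta$. A wave map $(X,Y)$ into the half plane $X>0$ is a solution of
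\begin{equation}\label{wm}
X\Box_gX=\pd^\mu X\pd_\mu X-\pd^\mu Y\pd_\mu Y,\qquad X\Box_gY=2\pd^\mu X\pd_\mu Y.
\end{equation}
The Ernst potential of Kerr is the stationary solution
$$A=A_0\sin^2\theta,\quad A_0=\rho^2+\frac{2ra^2\sin^2\theta}{q^2},\qquad B=-2a(3\cos\theta-\cos^3\theta)-\frac{2a^3\sin^4\theta\cos\theta}{q^2}.$$
We study solutions
\begin{equation}\label{ansatz}
X=A+A\phi,\qquad Y=B+A^2\psi,
\end{equation}
with $\phi,\psi$ smooth and axisymmetric. The values of $Y$ on the axis, which determine the angular momentum, are then those of $B$.

\begin{theorem}[Main Theorem, informal version]
If $|a|$ is small, then small data for $(\phi,\psi)$ give a solution on all of $\{t\ge0,\ r\ge r_H\}$, and $(\phi,\psi)$ decays as $t\to\infty$.
\end{theorem}

The full statement is Theorem \ref{main}. Our proof differs from that of \cite{St} in four places.
\begin{enumerate}
\item \textit{The axis.} In \cite{St}, $\psi$ lives on a second spacetime of dimension $7+1$, and a calculus of singular operators is developed to differentiate the nonlinear terms. We use the unknown $\Psi=e^{2i\varphi}A\psi$, where $\varphi$ is the azimuth. The pair $(\phi,\Psi)$ solves one system with smooth coefficients in dimension $3+1$, so the Leibniz rule suffices.
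\item \textit{The Morawetz estimate.} The multipliers in \cite{St} are built piecewise and modified near the horizon. Ours is rational in $r$, and its positivity reduces to that of one quadratic and one quartic polynomial.
\item \textit{Commutation.} Higher derivatives are estimated once, at the linear level. Those transverse to the horizon need only a transport equation.
\item \textit{The bootstrap.} We assume no decay rate. The nonlinear terms are absorbed in one step, leaving an inequality of the same form as in the linear problem.
\end{enumerate}

Many ingredients are borrowed. The conserved energy and the $r^p$ estimates on spacelike slices are due to \cite{IK}, and the $r^p$ method and red-shift multiplier to Dafermos and Rodnianski \cite{DR1,DR2}. From \cite{St} we take the norms, the use of an extra $\pd_t$ derivative at trapping, and the observation that integrated decay closes the problem. Our Morawetz vectorfield has the form used in \cite{St} for large $r$, and we correct it by a Hardy current in the manner of \cite{AB,ABW}. The factor $e^{2i\varphi}$, together with raising and lowering operators, appears in work of Cacciatori and Ursino \cite[\S6.1]{CU}, who regularize the Ernst equations near an axis of a Gowdy spacetime. The null condition goes back to \cite{Kl}; see \cite{Luk,DHRT} for scalar equations on Kerr, and the latter for nonlinear arguments based on time-translation invariant estimates.

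\subsection{Conventions}

We use the time function of \cite{IK}: $dt=dt_{BL}+\Delta^{-1}b\,dr$, where $t_{BL}$ is Boyer--Lindquist time and $b(r)$ is smooth, with $0\le b\le 2r$, $b=2r$ for $r\le9/4$, and $b=0$ for $r\ge5/2$. Let $\Sigma_t=\{t\}\times[r_H,\infty)\times S^2$. \emph{Integrals and divergences are taken with respect to $dr\,d\omega$ and $dt\,dr\,d\omega$}, where $d\omega$ is the measure of the unit sphere. A double integral is over $t_1\le t\le t_2$.

Let $\Omega$ stand for the three rotation fields of $S^2$, $\Omega^m$ for any product of $m$ of them, and $\triangle$ for the Laplacian of $S^2$. The fields $\Omega_\pm=e^{\pm i\varphi}(\pd_\theta\pm i\cot\theta\,\pd_\varphi)$ are constant complex combinations of rotation fields, so they are smooth. Put
\begin{gather*}
L=\pd_t+\alpha\pd_r,\qquad \lbar=\pd_t-\alpha\pd_r,\qquad \cR=\Delta\pd_r+b\pd_t,\\
Q=\triangle+a^2\sin^2\theta\,\pd_t^2,\qquad Q[f]=|\Omega f|^2+a^2\sin^2\theta\,|f_t|^2.
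\end{gather*}
With $c=(\rho^4-b^2)/\Delta-a^2\sin^2\theta$, which is smooth and comparable to $r^2$, define
\begin{equation}\label{form}
\ip{df}{df}=\Delta f_r^2+2bf_rf_t-cf_t^2+|\Omega f|^2=\Delta^{-1}(\cR f)^2-v^{-1}f_t^2+Q[f].
\end{equation}
This Lorentzian form turns a one-form $\lambda$ into a vectorfield $\lambda^\sharp$. Its wave operator is
$$\cW f=\dv df^\sharp=\pd_r(\Delta f_r)+2bf_{rt}+b'f_t-cf_{tt}+\triangle f.$$
On axisymmetric functions, $\ip{\cdot}{\cdot}=q^2g^{-1}$ and $\cW=q^2\Box_g$. We apply $\cW$ to other functions too.

The symbol $\cO(r^\lambda)$ denotes a smooth, $t$-independent, possibly matrix-valued function $f$ with $|\pd_r^k\Omega^mf|\lesssim r^{\lambda-k}$ for all $k,m$, uniformly for small $a$. Thus $\cO(1)(f_1,f_2)$ is a linear combination of the components of $f_1,f_2$ with such coefficients. Finally, $v'=-2\rho^{-6}(r^3-3r^2+a^2r+a^2)$ has a single zero $\rtr=3+O(a^2)$ in $r\ge r_H$, and we set
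$$\ctr=(1-\rtr/r)^2,\qquad \cT=\{5/2\le r\le4\}.$$

\subsection{The $(\phi,\Psi)$ system}\label{system_sec}

The system \eqref{wm} says that $\gamma=dX/X$ and $\beta=dY/X$ satisfy
$$\dv\gamma^\sharp=-\ip\beta\beta,\qquad \dv\beta^\sharp=\ip\beta\gamma.$$
From now on $\gamma=dA/A$ and $\beta=dB/A$ denote the background values. Put
$$\xi=A\psi,\qquad \sigma=d\xi+\xi\gamma-\phi\beta.$$
Then $dX/X=\gamma+d\phi/(1+\phi)$ and $dY/X=\beta+\sigma/(1+\phi)$. Subtracting the background equations, we find that \eqref{wm} is equivalent to
\begin{align}
\cW\phi+2\dv(\xi\beta^\sharp)-2\ip\beta\beta\phi&=\frac{\ip{d\phi}{d\phi}-\ip\sigma\sigma}{1+\phi},\label{phi_eq}\\
\cW\xi-2\ip\beta{d\phi}-(\ip\gamma\gamma+\ip\beta\beta)\xi&=\frac{2\ip{d\phi}\sigma}{1+\phi}.\label{xi_eq}
\end{align}
Differentiating $A$ and $B$ gives
\begin{equation}\label{coeffs}
\begin{aligned}
\gamma_r&=2/r+a\,\cO(r^{-3}),&\qquad \gamma_\theta&=2\cot\theta+a\sin\theta\,\cO(r^{-2}),\\
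\beta_r&=a\sin^2\theta\,\cO(r^{-5}),& \beta_\theta&=a\sin\theta\,\cO(r^{-2}).
\end{aligned}
\end{equation}
In particular, $\ip\gamma\gamma=4/\sin^2\theta-8/r+a\,\cO(r^{-2})$. Now define
$$\Psi=e^{2i\varphi}\xi,\qquad u=(\phi,\Psi)\in\mathbb R\times\mathbb C=\mathbb R^3.$$
Since $\cW\Psi=e^{2i\varphi}(\cW-4/\sin^2\theta)\xi$, the singular potential becomes part of the wave operator. For the coupling terms we use the complex vectorfield
$$K=-2\left(e^{2i\varphi}\beta_r\cR+e^{i\varphi}\beta_\theta\Omega_+\right).$$
It is smooth, by \eqref{coeffs} and the smoothness of $\zeta=e^{i\varphi}\sin\theta$. It satisfies $K\phi=-2e^{2i\varphi}\ip\beta{d\phi}$ and $\re(\bar\Psi K)=-2\xi\beta^\sharp$. So \eqref{phi_eq} and $e^{2i\varphi}$ times \eqref{xi_eq} form the system
\begin{equation}\label{system}
Pu:=\cW u-Vu+\cK u=\cN,
\end{equation}
where, for real axisymmetric functions $W_1,W_2=a\,\cO(r^{-2})$,
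$$Vu=\left(0,-\tfrac8r\Psi\right),\qquad \cK u=\left(-\re\dv(\bar\Psi K)+W_1\phi,\ K\phi+W_2\Psi\right).$$
These formulas define $P$ on all functions $u$. We show in \S\ref{N_sec} that $\cN$ is also smooth.

Only two properties of $\cK$ enter the estimates:
\begin{equation}\label{K_props}
\cK u=a\,\cO(r^{-2})(u,u_r,bu_t,\Omega u),\qquad 2u_t\cdot\cK u=\dv J_\cK.
\end{equation}
Here $J_\cK=\left(2\re(\bar\Psi K\phi)+W_1\phi^2+W_2|\Psi|^2\right)\pd_t-2\phi_t\re(\bar\Psi K)$. Note that $J_\cK^r=0$ at $r=r_H$.

\subsection{Outline}

In \S\ref{linear_sec} we prove the Morawetz and $r^p$ estimates for $P$. They are combined and commuted in \S\ref{energy_sec}. Pointwise estimates are in \S\ref{pointwise_sec}, the nonlinear term is examined in \S\ref{N_sec}, and the main theorem is stated and proved in \S\ref{main_sec}. Appendix \ref{appendix} compares our norms with those of \cite{St}. From outside we use only Sobolev embedding, standard elliptic estimates, and local existence for semilinear wave equations.

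\section{Estimates for the $(\phi,\Psi)$ System}\label{linear_sec}

Call a smooth function $u=(\phi,\Psi)$ \emph{admissible} if every $r^2\pd_t^j\pd_r^k\Omega^mu$ is continuous in $t$ with values in $L^2(dr\,d\omega)$, and if $\Psi$ is orthogonal on each sphere to the spherical harmonics of degrees $0$ and $1$. The first condition removes boundary terms at infinity. The second holds when $\Psi=e^{2i\varphi}\xi$ with $\xi$ axisymmetric. Both are preserved by $\pd_t$ and $\Omega$.

In \S\ref{linear_sec}--\S\ref{pointwise_sec}, $u$ is any admissible function, $F=Pu$, and $|a|$ is below a small absolute constant. We write
$$U=\cD u=(u,\,u_t,\,u_r,\,\Omega u,\,rLu),\qquad U_*=(U,\,ru_t).$$
Then $ru_r=\cO(1)U_*$ and $|U_*|^2\sim r^2|u_t|^2+r^2|u_r|^2+|\Omega u|^2+|u|^2$.

In this section, relations between quadratic densities are understood after integration over $S^2$. In that sense
\begin{equation}\label{poincare}
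|\Omega\Psi|^2\ge6|\Psi|^2,\qquad\text{and hence}\qquad |\Omega u|^2+Vu\cdot u\ge\tfrac14|\Omega u|^2.
\end{equation}

\subsection{A current template}

Let $\ell=\ip{du}{du}+Vu\cdot u$. Given $\bX=\bX^t(r)\pd_t+\bX^r(r)\pd_r$ and $w=w(r)$, put
$$J[\bX,w]=(2\bX u+wu)\cdot du^\sharp-\ell\,\bX-\tfrac12w'|u|^2\cR.$$
The $t$ and $r$ components of $du^\sharp$ are $bu_r-cu_t$ and $\cR u$. The product rule gives
\begin{equation}\label{template}
\begin{aligned}
\dv J[\bX,w]&=(2\bX u+wu)\cdot(\cW-V)u+\sB[\bX,w],\\
\sB[\bX,w]&=2\cR u\cdot\bX'u-\bX^r\ell'+\left(w-(\bX^r)'\right)\ell-\tfrac12(\Delta w')'|u|^2,
\end{aligned}
\end{equation}
where the primes on $\bX$ and $\ell$ differentiate only their coefficients. We call $\sB$ the bulk term.

\subsection{The partial Morawetz estimate}

\begin{lemma}\label{partial}
Let $h=r^2-\rtr^2$. The bulk term $\sB_1$ of the current
$$J_1=J[h\rho^{-4}\cR,\,2rv]+6r^{-4}|u|^2\cR$$
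satisfies $\sB_1\gtrsim r^{-5}|\cR u|^2+r^{-2}|u|^2+r^{-1}\ctr|\Omega u|^2$.
\end{lemma}

\begin{proof}
We may compute in Boyer--Lindquist coordinates, which have the same measure. There $b=0$, $\bX=hv\pd_r$ and $w=h'v$, so
$$\sB[\bX,w]=2\Delta(hv)'|u_r|^2-h(v\ell)'-\left(\Delta(rv)'\right)'|u|^2,$$
with $v\ell=v\Delta|u_r|^2-|u_t|^2+vQ[u]+vVu\cdot u$. The coefficient of $|u_r|^2$ is $2\Delta(hv)'-h(v\Delta)'=4r\Delta^2(\rho^2-h)/\rho^6$. Adding the divergence of $6r^{-4}|u|^2\cR$, we get
\begin{multline*}
\sB_1=\frac{4r(\rtr^2+a^2)}{\rho^6}|\cR u|^2+\frac{12}{r^4}u\cdot\cR u+\left(\frac{6\Delta}{r^4}-\Delta(rv)'\right)'|u|^2\\
-hv'Q[u]-h(vV)'u\cdot u.
\end{multline*}
Here $-hv'\sim r^{-1}\ctr$. When $a=0$,
\begin{multline*}
\sB_1=\frac{|6\cR u+ru|^2}{r^5}+\frac{6r^2-29r+36}{r^4}|u|^2\\
+\frac{2(r^2-9)(r-3)}{r^4}|\Omega u|^2-\frac{(r^2-9)(24r-64)}{r^5}|\Psi|^2.
\end{multline*}
The quadratic $6r^2-29r+36$ has discriminant $-23$, so it is positive. This settles the $\phi$ component. For $\Psi$ we use \eqref{poincare}. With $x=r-3$, the coefficient of $r^{-5}|\Psi|^2$ outside the square becomes
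$$r(6r^2-29r+36)+(r^2-9)(12r^2-60r+64)=12x^4+90x^3+89x^2-24x+9.$$
This is positive for $x\ge0$, because $89x^2-24x+9>0$. It is positive for $-1\le x\le0$, because there $12x^2+90x+89\ge11$. So it is $\gtrsim r^4$ for $r\ge2$, and we can keep a small fixed fraction of the $|\Omega\Psi|^2$ term.

Both polynomials remain positive slightly below $r=2$. For $a\ne0$ we apply \eqref{poincare} in the same way. The coefficient of $|\cR u|^2$ changes by $O(a^2r^{-5})$, and those of $\phi^2$ and $|\Psi|^2$ by $O(a^2r^{-3})$. The bound therefore persists for small $a$.
\end{proof}

\subsection{The Morawetz estimate}

The weighted energies that will decay do not control $|U_*|^2$ at large $r$. For that reason we cut the estimate off at a radius $R$. Let
$$\mathfrak m=r^{-2}\left(|u|^2+|u_r|^2+\ctr|u_t|^2+\ctr|\Omega u|^2\right).$$

\begin{proposition}\label{morawetz}
Uniformly in $R\in[4,\infty]$,
\begin{multline*}
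\int_{\Sigma_{t_2}\cap\{r\le R\}}|U_*|^2+\iint_{r\le R}\mathfrak m\lesssim\int_{\Sigma_{t_1}\cap\{r\le2R\}}|U_*|^2+\iint_{r\le2R}(|u|+|u_t|+|u_r|)|F|\\
+\int_{\Sigma_{t_2}\cap\{r\ge R\}}|U|^2+\iint_{r\ge R}r^{-1}|U|^2.
\end{multline*}
\end{proposition}

\begin{proof}
Fix, for the rest of the paper, a smooth nonincreasing $\chi(r)$ which equals $1$ on a neighborhood of $\{r\le2\}$ and vanishes for $r\ge9/4$. Let
$$J=J_1+\kappa J[0,-r^{-2}v\ctr]+\kappa^2J[-\chi\pd_r,0]+\Lambda\left(J[\pd_t,0]+J_\cK\right).$$
We choose $\kappa$ small, then $\Lambda$ large, then $|a|$ small. Let $\bX$, $w$ and $\sB$ be the total vectorfield, function and bulk term of the first three currents. Since $\sB[\pd_t,0]=0$, \eqref{K_props} gives
$$\dv J=(2\bX u+wu+2\Lambda u_t)\cdot F+\sB-(2\bX u+wu)\cdot\cK u.$$

\textit{The bulk.} By \eqref{form}, \eqref{template} and Lemma \ref{partial},
\begin{align*}
\sB[0,-r^{-2}v\ctr]&\ge\tfrac12r^{-2}\ctr|u_t|^2-C\sB_1,\\
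\sB[-\chi\pd_r,0]=\chi\ell'+\chi'(\ell-2\cR u\cdot u_r)&\ge\tfrac12\chi\Delta'|u_r|^2-Cr^{-2}\ctr|u_t|^2-C\sB_1.
\end{align*}
Since $\Delta u_r=\cR u-bu_t$, it follows that $\sB\gtrsim\mathfrak m$ for small $\kappa$.

\textit{The coupling.} We have $|\bX u|\lesssim\ctr^{1/2}(|u_r|+b|u_t|)$. So all terms of $(2\bX u+wu)\cdot\cK u$ are $O(|a|\mathfrak m)$, except for terms $a\,u\cdot S\Omega u$ with $S$ a smooth matrix supported in $\cT$. For these we write
$$\int_{\Sigma_t}u\cdot S\Omega u=-\int_{\Sigma_t}(r-\rtr)\,\pd_r(u\cdot S\Omega u),$$
and integrate by parts on the sphere in the term containing $\Omega u_r$. Each $\Omega u$ now has a factor $r-\rtr$, so the integral is $O(\int_{\Sigma_t\cap\cT}\mathfrak m)$. Thus the coupling is absorbed by $\sB$.

\textit{The slices.} The energy density is
$$\mathsf e=-J^t[\pd_t,0]=c|u_t|^2+\Delta|u_r|^2+|\Omega u|^2+Vu\cdot u,$$
and $-J^t[-\chi\pd_r,0]=2\chi(b|u_r|^2-cu_t\cdot u_r)$. The $t$ components of the first two currents are $O(\mathsf e+|u|^2+b|u_r||u_t|+b|u_r||u|)$. Hence $|J^t|\lesssim|U_*|^2$, and for large $\Lambda$,
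$$-J^t\ge\tfrac12\Lambda\mathsf e+\kappa^2\chi b|u_r|^2-C|u|^2-C\Lambda|a||U|^2,$$
with $C$ independent of $\Lambda$. Let $\eta_R=\eta(r/R)$, where $\eta$ decreases smoothly from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. Since $(r-r_H)^2\le\Delta$, Hardy's inequality gives $\int|\eta_Ru|^2dr\le4\int\Delta|\pd_r(\eta_Ru)|^2dr$. Therefore
$$\int_{\Sigma_t}\eta_R^2|U_*|^2\lesssim\int_{\Sigma_t}-\eta_R^2J^t+C\int_{\Sigma_t\cap\{r\ge R\}}|u|^2.$$

\textit{The radial flux.} At $r=r_H$ the first two currents have $r$ component $O(|u_t|^2)$, while
$$J^r[-\chi\pd_r,0]=-c|u_t|^2+|\Omega u|^2+Vu\cdot u,\qquad J^r[\pd_t,0]=2b|u_t|^2.$$
So $J^r\ge0$ there. For $r\ge4$, substituting $\alpha u_r=Lu-u_t$ gives $\ell=O(r|u_t||U|+|U|^2)$ and
$$J^r=-2(\Lambda\rho^2-h)|u_t|^2+O(r|u_t||U|+|U|^2)\le C|U|^2.$$
Thus $(\eta_R^2)'J^r\ge-Cr^{-1}|U|^2$, and this term is supported in $r\ge R$.

The divergence theorem for $\eta_R^2J$ reads
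$$\int_{\Sigma_{t_2}}-\eta_R^2J^t+\int_{r=r_H}J^r+\iint\left(\eta_R^2\dv J+(\eta_R^2)'J^r\right)=\int_{\Sigma_{t_1}}-\eta_R^2J^t.$$
Inserting the bounds above completes the proof.
\end{proof}

\subsection{The $p$-weighted estimate near infinity}

Fix $\delm,\delp>0$ with $\delm+\delp<1$. From now on constants may depend on $\delta_\pm$.

\begin{proposition}\label{far}
There is $R_0\ge4$ such that for all $p\in[\delm,2-\delp]$,
\begin{multline*}
\int_{\Sigma_{t_2}}r^p|U|^2+\iint_{r\ge R_0}r^{p-1}|U|^2\lesssim\int_{\Sigma_{t_1}}r^p|U|^2+\iint r^{p-1}|F|^2\\
+\int_{\Sigma_{t_2}\cap\{r\le2R_0\}}|U|^2+\iint_{r\le2R_0}\mathfrak m.
\end{multline*}
\end{proposition}

\begin{proof}
For $r\ge5/2$, multiplying $Pu=F$ by $-\rho v$ gives
\begin{equation}\label{null_eq}
(\lbar L-vQ)(\rho u)=-\rho vF+\cO(r^{-2})U.
\end{equation}
Let $y=(1-\eta_{R_0})\rho u$ and $N=r^pL+r^{p-2}\lbar$. In this proof we use the measure $\alpha^{-1}dt\,dr\,d\omega$, and a prime denotes $\alpha\pd_r$. Up to terms $(\cdots)'$,
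\begin{align*}
2Ny\cdot(\lbar L-vQ)y={}&\pd_t\left[r^p|Ly|^2+r^{p-2}|\lbar y|^2+(r^p+r^{p-2})vQ[y]-2va^2\sin^2\theta\,y_t\cdot Ny\right]\\
&+(r^p)'|Ly|^2-(r^{p-2})'|\lbar y|^2-\left((r^p-r^{p-2})v\right)'Q[y],\\
2r^{p-2}y\cdot Ly={}&\pd_t\left[r^{p-2}|y|^2\right]-(r^{p-2})'|y|^2.
\end{align*}
For large $r$, the coefficients of $|Ly|^2$, $|\lbar y|^2$ and $Q[y]$ on the second line are comparable to $r^{p-1}$, $r^{p-3}$ and $r^{p-3}$. Add a small multiple of the second identity to the first, and absorb its left side by Cauchy--Schwarz. For $r\ge2R_0$,
$$|Ly|^2+r^{-2}\left(|\lbar y|^2+|\Omega y|^2+|y|^2\right)\sim|U|^2,\qquad |Ny|\lesssim r^p|U|.$$
So in that region we obtain the energy density $r^p|U|^2$ and the bulk density $r^{p-1}|U|^2$. The term with $y_t\cdot Ny$ and the error $\cO(r^{-2})U$ in \eqref{null_eq} are smaller by a factor $r^{-1}$, and are absorbed for large $R_0$. The term with $F$ is $O(r^{p-1}|U||F|)$. All remaining terms are $O(|U|^2)$ and supported in $R_0\le r\le2R_0$.
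\end{proof}

\section{The Energy Estimates}\label{energy_sec}

\subsection{The estimates for $u$}

Define
\begin{gather*}
\cE_p(t)=\int_{\Sigma_t}r^p|U|^2,\qquad \cE_*(t)=\cE_1(t)+\int_{\Sigma_t}|U_*|^2,\\
\cB_p(t)=\int_{\Sigma_t}r^{p-1}\left(|u|^2+|u_r|^2+\ctr|U|^2\right).
\end{gather*}

\begin{theorem}\label{base}
For $p\in[\delm,2-\delp]$,
\begin{align}
\sup_{[t_1,t_2]}\cE_p+\int_{t_1}^{t_2}\cB_p&\lesssim\cE_p(t_1)+\iint r^{p-1}|F|^2+\iint_\cT|u_t||F|,\label{estA}\\
\sup_{[t_1,t_2]}\cE_p+\int_{t_1}^{t_2}\cE_{p-1}&\lesssim\cE_p(t_1)+\iint r^{p-1}|F|^2+\iint_\cT|u_t|^2.\label{estB}
\end{align}
When $p=1$, we may replace $\cE_1$ by $\cE_*$ on both sides.
\end{theorem}

\begin{proof}
Estimate the last two terms of Proposition \ref{far} by Proposition \ref{morawetz} with $R\ge2R_0$. The last two terms of Proposition \ref{morawetz} are $\lesssim R^{-\delm}(\cE_p(t_2)+\int\cB_p)$, so they are absorbed for a large fixed $R$. Cauchy--Schwarz then gives \eqref{estA}.

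For \eqref{estB}, only $|\Omega u|^2$ near $\rtr$ is missing. Take $w\ge0$ supported in $\cT$ and equal to $1$ near $\rtr$. Then $\sB[0,w]\ge w|\Omega u|^2-C1_\cT(|u_t|^2+|u|^2)$. Integrating \eqref{template} and using \eqref{estA} controls the missing term.

For the last assertion, add Proposition \ref{morawetz} with $R=\infty$.
\end{proof}

\subsection{The estimates for higher derivatives}

\begin{definition}
Let $\tg=\chi\pd_r$. A \emph{commutator} is an operator $Z=\pd_t^j\Omega^m\tg^k$, and its \emph{order} is $j+m+2k$. We write $Z'\le Z$ if $Z'$ results from $Z$ by deleting factors, possibly none. Put
$$\mathcal Z_n=\{Z:\ j+2\lceil m/2\rceil+2k\le n-1\}\cup\{\pd_t^n\},\qquad |f|_n^2=\sum_{Z\in\mathcal Z_n}|Zf|^2,$$
$$\cE_p^n=\int_{\Sigma_t}r^p|U|_n^2,\qquad \cE_*^n=\cE_1^n+\int_{\Sigma_t}|U_*|_n^2,\qquad \cB_p^n=\cE_{p-1}^{n-1}+\int_{\Sigma_t}r^{p-1}\ctr|U|_n^2.$$
\end{definition}

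The family $\mathcal Z_n$ is chosen to match the norms of \cite{St}. It is closed under deleting factors, its members have order at most $n$, and it contains every commutator of order at most $n-2$. Since $[\Omega,\cD]$ and $[\tg,\cD]$ have the form $\cO(1)\cD$, we have $|U|_n\sim\sum_{Z\in\mathcal Z_n}|\cD Zu|$, and likewise for $U_*$. We also have
\begin{equation}\label{gamma_ids}
\pd_r\tg^k=(\tg+\chi')^k\pd_r,\qquad \chi^{k+1}\pd_r^{k+1}=(\tg-k\chi')\chi^k\pd_r^k.
\end{equation}
By induction, $\chi^k\pd_r^k-\tg^k$ is a combination of the $\tg^{k'}$ with $k'<k$, and $\chi^k\pd_r^{k+1}-\pd_r\tg^k$ is a combination of the $\pd_r\tg^{k'}$ with $k'<k$, with smooth coefficients.

\begin{theorem}\label{higher}
For $1\le n\le29$ and $p\in[\delm,2-\delp]$,
$$\sup_{[t_1,t_2]}\cE_p^n+\int_{t_1}^{t_2}\cB_p^n\lesssim\cE_p^n(t_1)+\iint r^{p-1}|F|_n^2+\iint_\cT|U|_n|F|_n.$$
When $p=1$, we may replace $\cE_1^n$ by $\cE_*^n$ on both sides.
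\end{theorem}

\begin{proof}
Let $\cI$ be the right side, and let $\cS[y]$ be the left side of \eqref{estB} with $y$ in place of $u$. Since $\pd_t$ commutes with $P$, \eqref{estA} applies to $\pd_t^ju$ for $j\le n$, with right side $\lesssim\cI$. This accounts for $Z=\pd_t^n$. It remains to prove
\begin{equation}\label{claim}
\cS[Zu]\lesssim\cI\qquad\text{for }Z\in\mathcal Z_n\setminus\{\pd_t^n\}.
\end{equation}

\textit{Time derivatives.} The estimates just obtained include $\iint_\cT|\pd_t^ju|^2\lesssim\cI$ for $j\le n$. So \eqref{estB} gives \eqref{claim} for $Z=\pd_t^j$, $j\le n-1$.

\textit{Rotations.} Let $\cS_l$ be the sum of $\cS[\pd_t^j\Omega^mu]$ over $m\le2l$ and $j+2l\le n-1$. We know $\cS_0\lesssim\cI$. Let $l\ge1$, and let $y=\pd_t^j\Omega^mu$ occur in $\cS_l$. Rotations commute with all of $P$ except $a^2\sin^2\theta\,\pd_t^2+\cK$, so
\begin{equation}\label{comm}
|Py|\lesssim|F|_n+\sum_{m'<m}\left(|\Omega^{m'}\pd_t^{j+2}u|+|\Omega^{m'}\pd_t^jU|\right).
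\end{equation}
The first term of the sum is controlled by $\cS_{l-1}$, because $\cD$ contains one rotation. For the second we use the inequality $\|f\|_{H^{2l-1}}^2\le\varepsilon\|f\|_{H^{2l}}^2+C_\varepsilon\|f\|_{H^{2l-2}}^2$ on $S^2$. Hence
$$\iint r^{p-1}|Py|^2\lesssim\cI+\varepsilon\cS_l+C_\varepsilon\cS_{l-1}.$$
Next, $y_t$ is obtained by applying at most two rotations to some $\tilde y=\pd_t^{j+1}\Omega^{m'}u$ with $m'\le2l-2$. Both $\tilde y$ and $\tilde y_t$ occur in $\cS_{l-1}$. The interior $H^2$ estimate for the elliptic operator $\pd_r\Delta\pd_r+\triangle$, and \eqref{comm} for $\tilde y$, give
$$\iint_\cT|y_t|^2\lesssim\iint_{9/4\le r\le5}\left(|P\tilde y|^2+|\cD\tilde y|^2+|\cD\tilde y_t|^2\right)\lesssim\cI+\cS_{l-1}.$$
Apply \eqref{estB} to each $y$, sum, and take $\varepsilon$ small. We get $\cS_l\lesssim\cI+\cS_{l-1}$, which proves \eqref{claim} for $k=0$.

\textit{Transverse derivatives.} Let $k\ge1$, and assume \eqref{claim} for fewer than $k$ factors $\tg$. On $r\le9/4$ the equation is a transport equation for $u_r$:
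$$(\Delta\pd_r+2b\pd_t+\Delta')u_r=F+a\,\cO(1)u_r+\cO(1)(u,u_t,u_{tt},\Omega u,\Omega^2u).$$
For each $Z_0=\pd_t^j\Omega^m$ with $Z_0\tg^k\in\mathcal Z_n$, apply $\pd_r^kZ_0$ and put $z=\pd_r^{k+1}Z_0u$. The result is
$$\left(\Delta\pd_r+2b\pd_t+(k+1)\Delta'\right)z=H,\qquad \chi^k|H|\lesssim|F|_n+G+|a|\sum\chi^k|z|.$$
Here the sum is over all such $z$, and $G$ is the sum of $|\cD Zu|$ over the $Z$ covered by the inductive hypothesis. Indeed, the terms collected in $G$ have at most $k$ radial derivatives, one of which is supplied by $\cD$. The factor $\tg$ saved in this way makes room for $\pd_t^2$ or $\Omega^2$. For the same reason, \eqref{gamma_ids} gives $|\cD Z_0\tg^ku|\lesssim\chi^k|z|+G$.

Multiplying the equation for $z$ by $2\chi^{2k}z$, we obtain
$$\pd_t\left(2b\chi^{2k}|z|^2\right)+\pd_r\left(\Delta\chi^{2k}|z|^2\right)+\left((2k+1)\Delta'\chi^{2k}-\Delta(\chi^{2k})'\right)|z|^2=2\chi^{2k}z\cdot H.$$
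The second term integrates to zero. Moreover $\chi'\le0$, and $b,\Delta'\ge1$ on the support of $\chi$. Summing over $z$ and absorbing the term with $|a|$, whose constant does not depend on $\delta_\pm$, we get
$$\sup_t\int_{\Sigma_t}\chi^{2k}|z|^2+\iint\chi^{2k}|z|^2\lesssim\cI.$$
This proves \eqref{claim}. The argument for $\cE_*^n$ is identical.
\end{proof}

\section{The Pointwise Estimates}\label{pointwise_sec}

\subsection{A Sobolev-type estimate}

Our norms contain radial derivatives of $U$ only near the horizon. Elsewhere the equation supplies them.

\begin{lemma}\label{sobolev}
For every commutator $Z$ and every real $p$,
$$\sup_r\ r^p\int_{S^2}|ZU|^2\lesssim_{p,Z}\sum_{Z'\le Z}\int_{\Sigma_t}r^p\left(|Z'(U,\pd_tU,\Omega U,\tg U)|^2+r^{-1}|ZU||Z'F|\right).$$
\end{lemma}

\begin{proof}
We claim that
$$\pd_rU=\tg U+\cO(1)(U,\pd_tU,\Omega U)+\cO(r^{-1})F.$$
Since $\pd_r=\tg+(1-\chi)\pd_r$, we need only consider $r$ bounded away from $r_H$. The components $u,u_t,\Omega u$ are immediate. For $u_r$, solve $Pu=F$ for $u_{rr}$. This also handles $rLu$ for bounded $r$. For large $r$, write $rLu=r\rho^{-1}L(\rho u)+\cO(1)u$, and use $\alpha\pd_r=\pd_t-\lbar$ and \eqref{null_eq}.

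By \eqref{gamma_ids}, $|\pd_rZU|\lesssim\sum_{Z'\le Z}|Z'\pd_rU|$. Now apply $f(r)\le\int_r^{r+1}(|f|+|f'|)$ to $f=\int_{S^2}|ZU|^2$.
\end{proof}

\subsection{An estimate at fixed radius}

The next lemma is needed only for the last assertion of the main theorem.

\begin{lemma}\label{cylinder}
Let $Z=\pd_t^j\Omega^m$ have order at most $n-3$. Uniformly in $r_0\ge4$ and $p\in[0,2]$,
$$\int_{t_1}^{t_2}\int_{S^2}r_0^p|ZU|^2(t,r_0,\omega)\lesssim\cE_p^n(t_1)+\cE_p^n(t_2)+\iint r^{p-1}\left(|U|_n^2+|F|_n^2\right).$$
\end{lemma}

\begin{proof}
Let $f\ge0$ and $N\in\{L,\lbar\}$. Integrating $\alpha^{-1}Nf$ over $r\ge r_0$ gives
$$\int_{r=r_0}f\lesssim\int_{\Sigma_{t_1}}f+\int_{\Sigma_{t_2}}f+\iint_{r\ge r_0}|Nf|.$$
Take first $N=L$ and $f=r^p|Z'u|^2$, with $Z'$ of order at most $n-2$. Take next $N=\lbar$ and $f=r^p|L(\rho Zu)|^2$. In both cases $f\lesssim r^p|U|_n^2$ and $|Nf|\lesssim r^{p-1}(|U|_n^2+|F|_n^2)$, using \eqref{null_eq} in the second. This controls all components of $ZU$, since $\alpha u_r=Lu-u_t$.
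\end{proof}

\section{The Structure of $\cN$}\label{N_sec}

One formula expresses both the regularity on the axis and the null condition.

\begin{lemma}\label{structure}
The nonlinear term in \eqref{system} has the form
$$\cN=(1+\phi)^{-1}\cO(1)\,U\otimes U_*.$$
In particular, $r^{-1}\cN=(1+\phi)^{-1}\cO(1)\,U\otimes U$.
\end{lemma}

\begin{proof}
Let $\hat\sigma=e^{2i\varphi}(\sigma_tdt+\sigma_rdr)$ and $\varsigma=e^{i\varphi}\sigma_\theta$. We have
$$\Omega_-\Psi=e^{i\varphi}(\xi_\theta+2\cot\theta\,\xi),\qquad \Omega_+\phi=e^{i\varphi}\phi_\theta.$$
The first expression contains exactly the singular part of $\sigma_\theta$. By \eqref{coeffs},
$$\hat\sigma_t=\Psi_t,\qquad \hat\sigma_r=\Psi_r+\cO(r^{-1})u,\qquad \varsigma=\Omega_-\Psi+\cO(r^{-2})u.$$
Let $\ip\cdot\cdot_0$ be the part of \eqref{form} involving only the $t$ and $r$ components, extended complex bilinearly. By \eqref{phi_eq} and \eqref{xi_eq},
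\begin{equation}\label{N_formula}
(1+\phi)\cN=\left(\ip{d\phi}{d\phi}_0-\ip{\hat\sigma}{\overline{\hat\sigma}}_0+|\Omega_+\phi|^2-|\varsigma|^2,\ \ 2\ip{d\phi}{\hat\sigma}_0+2\varsigma\,\Omega_+\phi\right).
\end{equation}
The angular terms are $\cO(1)U\otimes U$, and so are the others for bounded $r$. For $r\ge5/2$ and one-forms $\lambda,\nu$,
$$\ip\lambda\nu_0=v^{-1}\left(\lambda(L)\nu(L)-\lambda(L)\nu_t-\lambda_t\nu(L)\right)+a^2\sin^2\theta\,\lambda_t\nu_t.$$
Here $v^{-1}=\cO(r^2)$, while $rL\phi$ and $r\hat\sigma(L)$ are $\cO(1)U$. The lemma follows.
\end{proof}

By the Leibniz rule, $Z\cN$ is a sum of terms
\begin{equation}\label{leibniz}
\cO(1)(1+\phi)^{-1-d}\,Z_1\phi\cdots Z_d\phi\ Z'U\otimes Z''U_*.
\end{equation}
All the commutators here are $\le Z$, and their orders add up to at most the order of $Z$. The same holds for $r^{-1}Z\cN$ with $U$ in place of $U_*$.

\section{Statement and Proof of the Main Theorem}\label{main_sec}

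\subsection{The main theorem statement}

We first recall the norms of \cite{St}, up to equivalent weights. Let
$$e[f]=(1-r_H/r)f_r^2+f_t^2+r^{-2}(f_\theta^2+f^2),\qquad e_p[f]=r^p\left((Lf)^2+r^{-2}(f_r^2+f_\theta^2+f^2)\right),$$
$$E[\phi,\psi]=\int_{\Sigma_t}r^2\left(e[\phi]+r^4\sin^4\theta\,e[\psi]\right).$$
Let $\tilde Q=Q+4\cot\theta\,\pd_\theta$. The symbol $(\phi^{s,k},\psi^{s,k})$ stands for any pair
$$(\tg^kQ^l\pd_t^{s-2l}\phi,\ \tg^k\tilde Q^l\pd_t^{s-2l}\psi),\qquad 0\le2l\le s.$$
Summing over all such pairs, put
$$E^{s,k}=\sum_{s'\le s,\ k'\le k}E[\phi^{s',k'},\psi^{s',k'}],\qquad E^{\ul n}=\sum_{j\le n}E[\pd_t^j\phi,\pd_t^j\psi]+\sum_{s+2k=n-1}E^{s,k}.$$
Define $E_p^{s,k}$ and $E_p^{\ul n}$ in the same way from $e_p$.

Let $\fd^{2l}$ be any product of $l$ factors $\pd_\theta^2$ or $\cot\theta\,\pd_\theta$, and let $\fd^{2l+1}=\pd_\theta\fd^{2l}$. With $\bar D=\{L,r^{-1}\pd_\theta\}$, $D=\{L,\pd_r,r^{-1}\pd_\theta\}$ and $[f]=r|\bar Df|+|Df|+|f|$, put
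$$\Theta^{s,k}=\sum_{l\le s}\left([\fd^l\phi^{s-l,k}]+r^2[\fd^l\psi^{s-l,k}]\right).$$

As in \cite{St}, the data are assumed to decay sufficiently fast. It is enough that $(\phi,r^2\psi)$ and its first time derivative be smooth on $\Sigma_0$, with all $\pd_r$ and $\Omega$ derivatives $O(r^{-3})$. No constant depends on these bounds.

\begin{theorem}\label{main}
There is $a_0>0$ with the following property. Let $|a|\le a_0$, and let $\delm,\delp>0$ with $\delm+\delp<1$. Suppose that axisymmetric data for $(\phi,\psi)$ decay sufficiently fast and that
$$I_0=E^{\ul{29}}(0)+E^{\ul{29}}_{2-\delp}(0)$$
is sufficiently small. Then the solution \eqref{ansatz} of \eqref{wm} exists for all $t\ge0$ and $r\ge r_H$, and the following hold with $T=1+t$.

I) The energies obey $E^{\ul{29}}(t)\lesssim I_0$ and
\begin{align*}
E_p^{\ul{29}}(t)&\lesssim I_0,&&p\in[\delm,2-\delp],\\
E_p^{\ul{28}}(t)&\lesssim T^{p-2+\delp}I_0,&&p\in[1-\delp,2-\delp],\\
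E_p^{\ul{27}}(t)&\lesssim T^{p-2+\delp}I_0,&&p\in[\delm,2-\delp],\\
\int_t^\infty E_p^{\ul{26}}(\tau)\,d\tau&\lesssim T^{p-1+\delp}I_0,&&p\in[\delm-1,1-\delp].
\end{align*}

II) For $s+2k\le28$ and $p$ in any bounded range,
$$\left(r^p\Theta^{s,k}\right)^2\lesssim E_{2p}^{s+5,k+1}(t)+E_{2p}^{s+7,k}(t).$$

III) For $s+2k\le18$, uniformly in $(r,\theta)$,
\begin{align*}
r^p\Theta^{s,k}(t,r,\theta)&\lesssim T^{p-1+\delp/2}I_0^{1/2},&&2p\in[\delm,2-\delp],\\
\int_t^\infty r^p\Theta^{s,k}(\tau,r,\theta)\,d\tau&\lesssim T^{p+\delp/2}I_0^{1/2},&&2p\in[\delm-1,\delm].
\end{align*}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{St}, which has $27,25,23$ in place of $28,27,26$ in (I), and $15$ in place of $18$ in (III).
\end{remark}

By Lemma \ref{norms}, $E_p^{\ul n}\sim\cE_p^n$ and $E^{\ul n}+E_1^{\ul n}\sim\cE_*^n$. So we may work with $u$, and
$$\cE_*^{29}(0)+\cE_{2-\delp}^{29}(0)\lesssim I_0.$$

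\subsection{Bootstrap assumptions}

With $\cN$ given by \eqref{N_formula}, the system \eqref{system} is a semilinear wave system with smooth coefficients, and $r=r_H$ is a null outflow boundary. The standard local theory by energy estimates (see \cite[Chapter 6]{Ho}) gives a unique smooth solution in the weighted $L^2$ class of \S\ref{linear_sec}. It continues as long as $|\phi|\le1/2$ and $U$ stays bounded.

The system and the data are invariant under $u\mapsto(\phi,e^{-2i\lambda}\Psi)(\varphi+\lambda)$ and $u\mapsto(\phi,\bar\Psi)(-\varphi)$. By uniqueness, $u=(\phi,e^{2i\varphi}\xi)$ with $\phi,\xi$ real and axisymmetric. So $u$ is admissible. The function $\psi=\xi/A$ is smooth by Lemma \ref{spheres}, and \eqref{ansatz} solves \eqref{wm}.

Let $\mu(t)=\sup_{\Sigma_t\cap\{r\le4\}}|U|_{18}$. For a small $\epsilon$, assume on an interval $[0,t_*]$ that
\begin{equation}\label{boot}
\cE_*^{29}(t)\le\epsilon^2,\qquad \int_0^{t_*}\mu\,dt\le\epsilon.
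\end{equation}
The implicit constants below do not depend on $\epsilon$ or $t_*$.

\subsection{Improved pointwise estimates}

\begin{lemma}\label{improved}
Under \eqref{boot}, $|U_*|_{18}\lesssim\epsilon$, and Lemma \ref{sobolev} holds without its $F$ term for all $Z$ of order at most $32$. In particular, $r^p|U|_{18}^2\lesssim_p\cE_p^{24}(t)$.
\end{lemma}

\begin{proof}
We use the Sobolev inequality
\begin{equation}\label{sob0}
\sup_{\Sigma_t}|f|^2\lesssim\sum_{m\le2}\int_{\Sigma_t}\left(|\Omega^mf|^2+|\pd_r\Omega^mf|^2\right).
\end{equation}
Since $u_r$ is a component of $U$, it gives $|Zu|\lesssim\epsilon$ for $Z$ of order at most $20$. In particular $|\phi|\le1/2$. Let $\nu=\sup_{\Sigma_t}|U|_{18}$, which is finite. For $Z$ of order at most $20$, \eqref{leibniz} gives
\begin{equation}\label{tame}
r^{-1}|Z\cN|\lesssim\nu\sum_{Z'\le Z}|Z'U|.
\end{equation}
Lemma \ref{sobolev} with $p=0$ and the embedding $H^2(S^2)\subset L^\infty$ now give $\nu^2\lesssim(1+\nu)\epsilon^2$. Hence $\nu\lesssim\epsilon$. Also $|ru_t|_{18}\lesssim\epsilon$ by \eqref{sob0}, because $\pd_r(ru_t)=\cO(1)(U_*,\pd_tU_*)$.

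If $Z$ has order at most $32$, then at most one factor of \eqref{leibniz} has order above $16$. So \eqref{tame} holds for these $Z$ too, and the $F$ term of Lemma \ref{sobolev} is bounded by the other terms. The last assertion involves commutators of order at most $18+2+2$, and these lie in $\mathcal Z_{24}$.
\end{proof}

\subsection{Absorbing the nonlinear term}

Let $27\le n\le29$ and $p\in[\delm,2-\delp]$. By \eqref{leibniz} and Lemma \ref{improved},
$$|\cN|_n\lesssim|U|_n|U_*|_{18}+|U|_{18}|U_*|_n.$$
For $r\ge4$ the bulk norm does not degenerate, so
$$\int_{\Sigma_t\cap\{r\ge4\}}r^{p-1}|\cN|_n^2\lesssim\epsilon^2\cB_p^n+\cE_{p-1}^{24}\,\cE_*^n\lesssim\epsilon^2\cB_p^n.$$
For $r\le4$ we have $|\cN|_n\lesssim\mu|U|_n$, and $\mu\lesssim1$. Therefore
\begin{equation}\label{N_bound}
\iint r^{p-1}|\cN|_n^2+\iint_\cT|U|_n|\cN|_n\lesssim\epsilon^2\int_{t_1}^{t_2}\cB_p^n+\epsilon\sup_{[t_1,t_2]}\cE_p^n.
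\end{equation}
Fix $\epsilon$ so small that this is absorbed in Theorem \ref{higher}. We conclude that
\begin{equation}\label{hierarchy}
\cE_p^n(t_2)+\int_{t_1}^{t_2}\cB_p^n\lesssim\cE_p^n(t_1)\qquad(0\le t_1\le t_2\le t_*).
\end{equation}
The last assertion of Theorem \ref{higher} gives, in the same way,
\begin{equation}\label{star}
\cE_*^{29}(t)\lesssim I_0.
\end{equation}

\subsection{Proving decay and recovering the assumptions}

By \eqref{hierarchy}, $\cE_p^{29}(t)\lesssim I_0$ for all $p\le2-\delp$. Let $n\in\{28,29\}$ and $p\in[\delm,1-\delp]$. Since $\cE_p^{n-1}\le\cB_{p+1}^n$, two applications of \eqref{hierarchy} give
$$t\,\cE_p^{n-1}(t)\lesssim\int_{t/2}^t\cE_p^{n-1}\lesssim\cE_{p+1}^n(t/2).$$
With $n=29$ we get $\cE_{1-\delp}^{28}\lesssim T^{-1}I_0$. H\"older's inequality then gives $\cE_p^{28}\lesssim T^{p-2+\delp}I_0$ for $p\in[1-\delp,2-\delp]$. Taking $n=28$, and using \eqref{hierarchy} once more, we obtain
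\begin{equation}\label{decay}
\cE_p^{27}(t)+\int_t^{t_*}\cE_{p-1}^{26}\lesssim T^{p-2+\delp}I_0,\qquad p\in[\delm,2-\delp].
\end{equation}

Because $\delm+\delp<1$, Cauchy--Schwarz on dyadic intervals shows that
\begin{equation}\label{dyadic}
\int_t^{t_*}f^2\lesssim T^{\delm+\delp-2}I_0\ \text{ for all }t\qquad\Longrightarrow\qquad\int_t^{t_*}|f|\lesssim T^{(\delm+\delp-1)/2}I_0^{1/2}.
\end{equation}
Lemma \ref{improved} gives $\mu^2\lesssim\cE_{\delm-1}^{24}$. So \eqref{decay} and \eqref{dyadic} yield $\int_0^{t_*}\mu\lesssim I_0^{1/2}$. Together with \eqref{star}, this improves both assumptions \eqref{boot} when $I_0$ is small compared to $\epsilon^2$. By continuity the solution is global, and all the estimates hold with $t_*=\infty$. This proves (I).

\subsection{The pointwise conclusions}

Lemma \ref{theta} bounds $(\Theta^{s,k})^2$ by integrals $\int_{S^2}|ZU|^2$, where $Z=\pd_t^j\Omega^m\tg^{k'}$, $j+m\le s+4$ and $k'\le k$. If $s+2k\le28$, these $Z$ have order at most $32$, so Lemma \ref{improved} applies. By Lemma \ref{norms}, the resulting terms $Z'\tg U$ are controlled by $E_{2p}^{s+5,k+1}$, and the terms $Z'(U,\pd_tU,\Omega U)$ by $E_{2p}^{s+6,k}$. This proves (II).

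Now let $s+2k\le18$. The right side of (II) is then $\lesssim E_{2p}^{\ul{26}}$, so the first estimate of (III) follows from (I). For the second, we claim that at each $(r,\theta)$,
$$\int_t^\infty r^{\delm}(\Theta^{s,k})^2\,d\tau\lesssim T^{\delm+\delp-2}I_0.$$
For $r\le4$ this follows from (II) with $2p=\delm-1$ and the last estimate of (I). For $r\ge4$, where $\tg=0$, use Lemma \ref{theta} and then Lemma \ref{cylinder} with $n=26$ and $p=\delm$. By \eqref{N_bound} and \eqref{hierarchy}, the right side of that lemma is $\lesssim\cE_{\delm}^{27}(t)$, and \eqref{decay} gives the claim. By \eqref{dyadic},
$$\int_t^\infty r^{\delm/2}\Theta^{s,k}\,d\tau\lesssim T^{(\delm+\delp-1)/2}I_0^{1/2}.$$
This has the largest weight and the fastest decay in the range $2p\in[\delm-1,\delm]$, so it implies the second estimate of (III). Theorem \ref{main} is proved. \qed

\appendix

\section{Regularity for Axisymmetric Functions}\label{appendix}

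This appendix translates between $(\phi,\psi)$ and $u$. It does not use the equations. A function of the polar angle $\theta$ is smooth on $S^2$, or on $S^6$, exactly when it is smooth as an even $2\pi$-periodic function of $\theta$. On such functions the Laplacian of $S^6$ is $\tilde\triangle=\triangle+4\cot\theta\,\pd_\theta$, and its measure is a constant times $\sin^4\theta\,d\omega$. Recall that $\Psi=A_0\zeta^2\psi$, where $\zeta=e^{i\varphi}\sin\theta$.

\begin{lemma}\label{spheres}
A function $f(\theta)$ is smooth if and only if $\zeta^2f$ is smooth on $S^2$, with the values of $f$ at the poles defined by continuity. In that case $\|f\|_{H^m(S^6)}\sim\|\zeta^2f\|_{H^m(S^2)}$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Suppose $\zeta^2f$ is smooth. It vanishes at the poles, because of the factor $e^{2i\varphi}$. Its restriction $\sin^2\theta\,f$ to the great circle $\varphi\in\{0,\pi\}$ is smooth and even, so it vanishes there to second order. Hence $f$ is smooth. The converse is clear.

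Since $\zeta^2$ is a spherical harmonic of degree $2$, we have $\triangle(\zeta^2f)=\zeta^2(\tilde\triangle-6)f$. So, with the $L^2$ inner products,
$$\left((1-\triangle)^m\zeta^2f,\ \zeta^2f\right)_{S^2}=\mathrm{const}\cdot\left((7-\tilde\triangle)^mf,\ f\right)_{S^6}.\qedhere$$
\end{proof}

\begin{lemma}\label{norms}
For every real $p$,
$$E_p^{s,k}\sim\sum_{j+2\lceil m/2\rceil\le s,\ k'\le k}\int_{\Sigma_t}r^p|\pd_t^j\Omega^m\tg^{k'}U|^2.$$
Moreover $E_p^{\ul n}\sim\cE_p^n$ and $E^{\ul n}+E_1^{\ul n}\sim\cE_*^n$.
\end{lemma}

\begin{proof}
For axisymmetric $f$, the relation $f_t=Lf-\alpha f_r$ gives
$$r^2e_p[f]\sim r^p|\cD f|^2,\qquad r^2(e[f]+e_1[f])\sim r|\cD f|^2+r^2f_t^2.$$
The operator $Q^l-\triangle^l$ is a sum over $1\le d\le l$ of $\pd_t^{2d}$ times smooth operators on $S^2$ of order at most $2l-2d$. By ellipticity and induction on $l$, for $m=0,1$,
$$\sum_{j+2l\le s}\|\pd_t^jQ^lf\|_{H^m(S^2)}\sim\sum_{j+2l\le s}\|\pd_t^jf\|_{H^{2l+m}(S^2)}.$$
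The same holds for $\tilde Q$ on $S^6$. Both operators commute with $\pd_t$, $\pd_r$, $rL$ and $\tg$. This proves the equivalences for $\phi$. By Lemma \ref{spheres} and $|\cD(r^2f)|\sim r^2|\cD f|$, it also proves them for $\psi$, with $r^2\zeta^2\psi$ in place of $\Psi$. Finally, $A_0/r^2$ and its inverse are $\cO(1)$. Multiplication by them is bounded in all these norms, because the families of commutators are closed under deleting factors.
\end{proof}

\begin{lemma}\label{theta}
At each $(t,r)$,
$$\sup_\theta\,(\Theta^{s,k})^2\lesssim\sum_{j+m\le s+4,\ k'\le k}\int_{S^2}|\pd_t^j\Omega^m\tg^{k'}U|^2.$$
\end{lemma}

\begin{proof}
If $f$ is even and $2\pi$-periodic, then $f'(\theta)=\theta\int_0^1f''(\lambda\theta)\,d\lambda$, and similarly at $\theta=\pi$. So $\cot\theta\,\pd_\theta$, like $\pd_\theta^2$, preserves this class and maps $C^{m+2}$ boundedly to $C^m$. Since $H^{m+4}(S^6)\subset C^m$, Lemma \ref{spheres} gives
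$$|\fd^l\psi^{s-l,k}|\lesssim\sum_{j\le s}\|\pd_t^j\tg^k\psi\|_{C^{s-j}}\lesssim\sum_{j\le s}\|\pd_t^j\tg^k\zeta^2\psi\|_{H^{s-j+4}(S^2)}.$$
The same holds with $rL$ or $\pd_r$ applied on both sides. An extra $\pd_\theta$ on the left costs one rotation, which $\cD$ contains. Multiply by $r^2$ and pass to $\Psi$ as in Lemma \ref{norms}. For $\phi$, use the embedding on $S^2$.
\end{proof}

\end{document}
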